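\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cla}[thm]{Claim}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bF}{\mathbb{F}}

\title{A short proof of the tensor product characterization\\ of skew-representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz proved that the
connected matroids representable over a skew field are exactly those that can
be tensored with $U_{2,3}$ any number of times. Their argument passes through
modular extensions and the Veblen--Young coordinatization theorem. We give a
short, self-contained proof that uses no coordinatization theorem. The three
elements of $U_{2,3}$ provide an addition, one circuit of the matroid makes it
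an abelian group operation, and Schur's lemma provides the skew field. The
version of the theorem with a prescribed set of characteristics follows in a
few lines.
\end{abstract}

\section{Introduction}

A matroid is \emph{skew-representable} if its independent sets are the linearly
independent subfamilies of a family of vectors over some skew field. To prove
that a matroid has this property from combinatorial assumptions alone, one has
to construct the skew field. The usual way is to embed the matroid in a
projective space and then coordinatize that space.

Tensor products give one such assumption. Given matroids $M=(S,r)$ and
$N=(T,r')$, a matroid on $S\times T$ is a \emph{tensor product} of $M$ and $N$
if every set $Y\times Z$ has rank $r(Y)\,r'(Z)$ in it. Such a matroid need not
exist~\cite{LV}, and need not be unique. The matroid $M$ is
\emph{$k$-tensor-compatible} with $N$ if there are matroids
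$M=P_0,P_1,\dots,P_k$, each $P_{i+1}$ being a tensor product of $P_i$ and $N$.
When this holds for all $k$, we call $M$ \emph{fully compatible} with $N$.

\subsection{Results and techniques}

We give a new proof of the main theorem of B\'erczi, Geh\'er, Imolay, Lov\'asz,
Padr\'o, and Schwarcz~\cite[Theorem~1.1]{BGILPS}.

\begin{thm}\label{thm:main}
For connected matroids, skew-representability is equivalent to full
compatibility with $U_{2,3}$.
\end{thm}

Its general form~\cite[Section~5.3]{BGILPS} is then a quick consequence.

\begin{thm}\label{thm:char}
Suppose that $N$ is connected, skew-representable, and of rank at least $2$.
Write $\chi$ for the set of characteristics of the skew fields over which $N$
is representable, and suppose that $N$ is representable over every infinite
field with characteristic in $\chi$. Then a matroid $M$ is fully compatible
with $N$ if and only if every component of $M$ is representable over a skew
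field with characteristic in $\chi$.
\end{thm}

The idea is that a tensor product with $U_{2,3}$ already contains the addition
of the vector space we are looking for. If $x$ and $y$ range over the row space
of a matrix, then the rows of its Kronecker product with
$\left[\begin{smallmatrix}1&0&1\\0&1&1\end{smallmatrix}\right]$ span the set of
triples $(x,y,x+y)$. We therefore look for a substitute for the row space,
called a \emph{transitive code}, which is a set of words with no algebraic
structure assumed. Tensor-compatibility produces such a code
(Proposition~\ref{prop:code}). In a code of a tensor product with $U_{2,3}$,
the third part of a word defines the sum of the first two. The alphabets then
turn out to be isomorphic simple modules, and the skew field is their
endomorphism ring (Proposition~\ref{prop:algebra}).

\subsection{Related work}

\paragraph{The original proof.}
The proof in~\cite{BGILPS} makes arbitrary pairs of flats modular, assembles
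these extensions into a modular matroid by K\H{o}nig's lemma, decomposes the
result into projective spaces, and applies the Veblen--Young theorem. We keep
its starting point. The elementary facts in Section~\ref{sec:tensor} occur
there, and the contraction in Lemma~\ref{lem:meet} is the one-point case of the
contraction in~\cite[Section~5.1]{BGILPS}, whose polymatroid form is credited
there to Padr\'o. That paper also iterates extensions to an infinite limit. We
reprove the little that we need of this. The rest of the original argument is
replaced by Propositions~\ref{prop:code} and~\ref{prop:algebra}. We are not
aware of another proof of Theorem~\ref{thm:main}.

\paragraph{Intersection properties and codes.}
Extensions in which two given flats meet were studied by Bachem and
Wanka~\cite{BW}; see~\cite{BFP} for their iteration. Our codes are the almost
affine codes of Simonis and Ashikhmin~\cite{SA}, or the partition
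representations of Mat\'u\v{s}~\cite{Mat}, with infinite alphabets allowed.

\paragraph{Additive structure and scalars.}
Claim~\ref{cl:group} is a form of the Eckmann--Hilton argument~\cite{EH}.
Hutchinson~\cite{Hut} obtained additive structure from three pairwise
complementary copies of an element of a modular lattice. Building symmetries
from central projections and viewing scalars as endomorphisms of an abelian
group are classical ideas; for the latter, see~\cite[Chapter~II]{Art}. No
result from these works is used below.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and defines codes, and
Section~\ref{sec:tensor} collects basic facts on tensor products. We construct
transitive codes in Section~\ref{sec:codes}. Section~\ref{sec:skew} turns them
into representations and proves both theorems. Section~\ref{sec:disc} closes
with a question.

\section{Preliminaries}\label{sec:prelim}

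\paragraph{General notation.}
We write $Y+a$ and $Y-a$ for adding and removing an element. In a product
$S\times T$, we put $e^f=(e,f)$ and $Y^f=Y\times\{f\}$, and call $S^f$ a
\emph{layer}. The ground set of $U_{2,3}$ is $\{u,v,w\}$, and $\cC$ is the class
of matroids that are fully compatible with $U_{2,3}$.

\paragraph{Matroids.}
We use only the basic notions of~\cite{Oxl}. Recall that a matroid is connected
when any two of its elements lie in a common circuit. If $A$ and $B$ are
disjoint and $r(A\cup B)=r(A)+r(B)$, then the restriction to $A\cup B$ is a
direct sum, so contracting $B$ does not change the matroid on $A$. Elements of
a simple matroid are also called \emph{points}, and $\overline{ab}=\cl\{a,b\}$
is the \emph{line} through distinct points $a$ and $b$. All matroids are
finite, except for one matroid $X$ of finite rank in Section~\ref{sec:codes}.
The side on which scalars act is immaterial, as one may pass to the opposite
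skew field.

\paragraph{Codes.}
Let $N$ be a loopless matroid on $S$. For each $e\in S$, let $K_e$ be an
\emph{alphabet}, that is, a set containing a letter $0$ and at least one other
letter. A \emph{code} of $N$ is a set of \emph{words}
$x\in\prod_{e\in S}K_e$ that contains the all-zero word and satisfies the
following.
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item Any choice of letters on an independent set extends to a word.
\item Two words that agree on a set $Y$ agree on $\cl(Y)$.
\end{enumerate}
A \emph{symmetry} is a family of permutations of the alphabets, each fixing
$0$, that maps the code onto itself. The code is \emph{transitive} if, for
every $e$, the group of symmetries acts transitively on $K_e-0$. The model is
the row space of a matrix, with multiplication by nonzero scalars as
symmetries.

\section{Properties of tensor products}\label{sec:tensor}

This section shows that full compatibility survives taking minors and taking a
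suitable tensor product. In a tensor product of $M=(S,r)$ and $N=(T,r')$, the
definition makes $S^f$ a copy of $M$ and $\{e\}\times T$ a copy of $N$ whenever
$e$ and $f$ are not loops. In particular, for $N=U_{2,3}$, any two of
$e^u,e^v,e^w$ span the third.

\begin{lem}\label{lem:basic}
Let $P$ be a tensor product of $M=(S,r)$ and $N=(T,r')$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $I$ is independent in $N$, then $P|(S\times I)$ is the direct sum of
its layers.
\item If $M$ and $N$ are simple, then so is $P$. If they are connected and of
positive rank, then so is $P$.
\item If $M'$ and $N'$ are minors of $M$ and $N$, then some minor of $P$ is a
tensor product of $M'$ and $N'$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds since $S\times I$ has rank $|I|\,r(S)$. It implies the first
assertion of (b). For the second, the sets $S^f$ and $\{e\}\times T$ are
connected, and each set of one kind meets each set of the other.

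In (c), deletions are immediate, so by symmetry it suffices to contract a set
$C\subseteq T$. Given $Y\subseteq S$ and $Z\subseteq T\setminus C$, take a basis
$I$ of $C$ and extend it by $J\subseteq Z$ to a basis of $C\cup Z$. The sets
$(S\times C)\cup(Y\times Z)$ and $(S\times I)\cup(Y\times J)$ have the same
closure, of rank $r(S)|I|+r(Y)|J|$ by (a). Hence $Y\times Z$ has rank $r(Y)|J|$
in $P/(S\times C)$, and $|J|$ is the rank of $Z$ in $N/C$.
\end{proof}

\begin{lem}\label{lem:class}
Let $M$ be fully compatible with $N$. Then every minor of $M$ is fully
compatible with every minor of $N$, and some tensor product of $M$ and $N$ is
fully compatible with $N$.
\end{lem}
\begin{proof}
For the first assertion, apply Lemma~\ref{lem:basic}(c) along each sequence
$P_0,\dots,P_k$. For the second, there are finitely many candidates for $P_1$,
so one of them occurs in arbitrarily long sequences.
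\end{proof}

\section{Transitive codes from tensor products}\label{sec:codes}

In this section we construct transitive codes for the simple connected members
of $\cC$. We first add the points in which lines ought to meet flats.

\begin{lem}\label{lem:meet}
Every simple matroid $N\in\cC$ is a restriction of a simple, possibly infinite
matroid $X$ of the same rank in which
\begin{equation}\tag{$*$}\label{eq:meet}
\text{$\overline{ab}$ meets $\cl(F)$ whenever $a\neq b$ and $b\in\cl(F+a)$.}
\end{equation}
\end{lem}
\begin{proof}
Suppose that $(F,a,b)$ violates \eqref{eq:meet} in $N=(S,r)$. Choose a tensor
product $P\in\cC$ of $N$ and $U_{2,3}$, and put $Z=F^w+a^v$. By
Lemma~\ref{lem:basic}(a), the sets $Z$ and $Z+b^v$ have ranks $r(F)+1$ and
$r(F)+2$, so $b^v$ is not a loop of $P/Z$. Moreover:
\begin{itemize}[itemsep=0pt]
\item $S^u\cup Z$ has the same closure as $S^u\cup(F+a)^w$, whose rank is
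$r(S)+r(F)+1$ because $a\notin\cl(F)$. So $(P/Z)|S^u$ is still a copy of $N$.
\item $F^u\cup Z$ spans $(F+a)^v$, and hence $b^v$.
\item $\{a^u,b^u\}\cup Z$ spans $(F+a)^w$, hence $b^w$, and hence $b^v$.
\end{itemize}
Thus $(P/Z)|(S^u+b^v)$ extends $N$ by a nonloop lying in both $\cl(F)$ and
$\overline{ab}$. This extension has the same rank as $N$ and lies in $\cC$ by
Lemma~\ref{lem:class}. It is simple, because no old point lies in both flats.

Let $N_0=N$, and obtain $N_{i+1}$ by treating the finitely many triples of
$N_i$ in turn, adding a point whenever the triple is still violating. The union
$X$ of the matroids $N_i$ satisfies \eqref{eq:meet}: as the rank is finite, we
may take $F$ finite, and then $F$, $a$, and $b$ lie in some $N_i$.
\end{proof}

The words of the code will be hyperplanes, and the symmetries will come from
central projections.

\begin{prop}\label{prop:code}
Every simple connected matroid $N=(S,r)\in\cC$ of rank at least $2$ has a
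transitive code.
\end{prop}
\begin{proof}
Choose a tensor product $P\in\cC$ of $N$ and $U_{2,3}$. It is simple and
connected, so Lemma~\ref{lem:meet} embeds it in a matroid $X$, in which we work
from now on. The line through two points $a,b$ of $P$ has a third point: take a
circuit $C$ containing both, and apply \eqref{eq:meet} to $F=C-a-b$.

Identify $S$ with $S^u$, pick distinct points $o,o'\in S^v$, and put
$W=\cl(S+o)$ and $W'=\cl(S+o')$. By Lemma~\ref{lem:basic}(a), the set $S+o+o'$
has rank $r(S)+2$, so $o\notin W'$ and $o'\notin W$. For $e\in S$, let
\[
K_e=\overline{oe}-o,\qquad\text{with $e$ as the letter $0$.}
\]
By \eqref{eq:meet}, a hyperplane $H$ of $X|W$ that avoids $o$ meets
$\overline{oe}$, necessarily in a single point $x_H(e)\in K_e$.

\begin{cla}
The words $x_H$ form a code of $N$.
\end{cla}
\begin{proof}[Proof of claim]
The hyperplane $\cl(S)$ gives the all-zero word. If letters are chosen on a
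basis of $N$, then these $r(S)$ points together with $o$ span $W$. They
therefore span a hyperplane of $X|W$ avoiding $o$, which proves (C1). For (C2),
let $e\in\cl(Y)$ and $F=\{x_H(y)\mid y\in Y\}$. Then $e\in\cl(F+o)$, so
$\overline{oe}$ meets $\cl(F)\subseteq H$. The meeting point must be $x_H(e)$,
which is thus determined by $F$.
\end{proof}

\begin{cla}
This code is transitive.
\end{cla}
\begin{proof}[Proof of claim]
Fix $e\in S$ and a third point $q'$ on $\overline{o'e}$. Let $q\in K_e$ be any
nonzero letter. Since $q'\in\cl\{o,o',q\}$, property \eqref{eq:meet} gives a
common point $p$ of $\overline{qq'}$ and $\overline{oo'}$. Each of these lines
joins a point of $W\setminus W'$ to a point of $W'\setminus W$, and so contains
no further point of $W\cup W'$. As $o,o',q,q'$ are distinct,
$p\notin W\cup W'$.

Now $\cl(W+p)=\cl(W'+p)$. By \eqref{eq:meet}, a line through $p$ that meets one
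of $W$ and $W'$ meets both, each in one point. Projection from $p$ is therefore
a bijection $\varphi_q\colon W\to W'$. It preserves ranks, because $Y+p$ and
$\varphi_q(Y)+p$ have the same closure for every $Y\subseteq W$. It fixes $S$
pointwise and sends $o$ to $o'$ and $q$ to $q'$.

For nonzero letters $q_1,q_2\in K_e$, the map
$\varphi_{q_2}^{-1}\varphi_{q_1}$ is thus an automorphism of $X|W$ that fixes
$S+o$ pointwise and sends $q_1$ to $q_2$. It permutes each alphabet and
permutes the hyperplanes avoiding $o$, so it is a symmetry.
\end{proof}

The two claims prove the proposition.
\end{proof}

\section{Skew-representability through codes}\label{sec:skew}

We now extract a representation from a transitive code, and then deduce the two
theorems.

\subsection{Addition and scalars}

\begin{prop}\label{prop:algebra}
Let $M=(E,r)$ be a simple connected matroid of rank at least $2$. If a tensor
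product $P$ of $M$ and $U_{2,3}$ has a transitive code, then $M$ is
skew-representable.
\end{prop}
\begin{proof}
For $e\in E$, the set $\{e^u,e^v,e^w\}$ is a circuit. So the letters at any two
of its elements are arbitrary and determine the letter at the third. The words
vanishing at $e^v$ thus define a bijection $K_{e^u}\to K_{e^w}$, and those
vanishing at $e^u$ define a bijection $K_{e^v}\to K_{e^w}$. Both preserve $0$.
Use them to identify the three alphabets with a single alphabet $K_e$. Then
$K_e$ has a binary operation $+$, with two-sided neutral element $0$, such that
every word $x$ satisfies
\[
x(e^w)=x(e^u)+x(e^v).
\]

Let $G\subseteq\prod_{e\in E}K_e$ consist of the restrictions of the words to
$E^w$; it is a code of $M$. Bases of two different layers together form an
independent set. Hence, by (C1) and (C2), any restrictions of words to two
different layers occur together in one word. Taking one of the two to be zero
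shows that the restrictions to $E^u$, and those to $E^v$, also form the set
$G$. So the words are exactly the triples $(x,y,x+y)$ with $x,y\in G$. In
particular, $G$ is closed under addition. Prescribing $x$ on $E^u$ and zero on
$E^w$ shows that each $x\in G$ has some $y\in G$ with $x+y=0$.

\begin{cla}\label{cl:group}
Each $K_e$ is an abelian group, and $G$ is a subgroup of their product.
\end{cla}
\begin{proof}[Proof of claim]
Take a circuit $C$ of $M$ containing $e$. As $M$ is simple, $C$ has two further
elements $f$ and $g$. For each $a\in K_e$, use (C1) to choose $a',a''\in G$
with the letter $a$ at $e$, such that $a'$ vanishes on $C-e-f$ and $a''$
vanishes on $C-e-g$. For $a,b,c,d\in K_e$, compare the words
\[
(a'+b'')+(c'+d'')\qquad\text{and}\qquad(a'+c')+(b''+d'').
\]
Both equal $a'(f)+c'(f)$ at $f$, both equal $b''(g)+d''(g)$ at $g$, and both
vanish on the rest of $C-e$. By (C2) they agree at $e$, that is,
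\[
(a+b)+(c+d)=(a+c)+(b+d).
\]
Putting $a=d=0$ gives commutativity, and putting $c=0$ gives associativity. We
saw that inverses exist in $G$, and hence they exist in $K_e$.
\end{proof}

Let $\Gamma$ be the group of symmetries of the code of $P$. A symmetry maps the
letters $(a,0,a)$ at $(e^u,e^v,e^w)$ to a triple of the same form, and likewise
for $(0,a,a)$. So it acts by the same permutation on the three copies of $K_e$,
and this permutation preserves $+$. Hence each $K_e$ is a module over the group
ring $\mathbb{Z}\Gamma$, and $G$ is a submodule of their product. By
transitivity, each $K_e$ is a \emph{simple} module.

These modules are all isomorphic. Indeed, given distinct $e,f\in E$, take a
circuit $C$ containing both, and consider the submodule of $G$ formed by the
words vanishing on $C-e-f$. Its projections to $K_e$ and $K_f$ are surjective
by (C1) and have the same kernel by (C2). Identify all the $K_e$ with one
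simple module $K$.

By Schur's lemma, $D=\mathrm{End}_{\mathbb{Z}\Gamma}(K)$ is a skew field. The
coordinate maps $\pi_e\colon G\to K$ are vectors of the left $D$-space
$\mathrm{Hom}_{\mathbb{Z}\Gamma}(G,K)$. Let $I$ be independent in $M$. By (C1),
the map $(\pi_e)_{e\in I}\colon G\to K^I$ is surjective, so the vectors $\pi_e$
with $e\in I$ are linearly independent. If $f\in\cl(I)$, then by (C2) the map
$\pi_f$ factors through this surjection. A homomorphism $K^I\to K$ is a sum of
endomorphisms of $K$ applied to the coordinates, so
$\pi_f=\sum_{e\in I}\lambda_e\pi_e$ with $\lambda_e\in D$. Therefore the
vectors $\pi_e$ represent $M$ over $D$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\in\cC$ be connected. We may assume that its rank is at least $2$ and,
by passing to its simplification, that it is simple. By
Lemmas~\ref{lem:basic} and~\ref{lem:class}, some tensor product of $M$ and
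$U_{2,3}$ is a simple connected member of $\cC$. This product has a transitive
code by Proposition~\ref{prop:code}, so $M$ is skew-representable by
Proposition~\ref{prop:algebra}.

The converse is the Kronecker construction. Let $M=(S,r)$ be represented by
vectors $a_e$ in a right vector space $A$ over a skew field $\bF$, and let
$N=(T,r')$ be represented by vectors $b_f$ in a vector space $B$ over the
center $L$ of $\bF$. In the right $\bF$-space $A\otimes_LB$, the vectors
$a_e\otimes b_f$ with $(e,f)\in Y\times Z$ span
$\langle a_e\mid e\in Y\rangle\otimes_L\langle b_f\mid f\in Z\rangle$, which
has dimension $r(Y)\,r'(Z)$. So $M$ and $N$ have an $\bF$-representable tensor
product, and by iteration $M$ is fully compatible with $N$. This applies to
$N=U_{2,3}$, which is representable over every field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $M$ is fully compatible with $N$, and let $M_0$ be a component of
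$M$, which we may assume is not a loop. By Lemma~\ref{lem:class}, some tensor
product $P$ of $M_0$ and $N$ is fully compatible with $N$. Since $N$ has a
circuit with at least three elements, it has a $U_{2,3}$-minor, and so
$P\in\cC$. As $P$ is connected, Theorem~\ref{thm:main} represents it over a
skew field $\bF$. Both $M_0$ and $N$ are restrictions of $P$, so $M_0$ is
$\bF$-representable and the characteristic of $\bF$ lies in $\chi$.

Conversely, let a component of $M$ be representable over a skew field $\bF$
with characteristic in $\chi$. It is also representable over the skew field
$\bF((t))$ of Laurent series in a central variable. The center of $\bF((t))$ is
infinite, so $N$ is representable over it, and the Kronecker construction shows
that the component is fully compatible with $N$. Finally, a direct sum of
tensor products of matroids $M_i$ with $N$ is a tensor product of
$\bigoplus_iM_i$ with $N$. Hence $M$ is fully compatible with $N$.
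\end{proof}

\section{Discussion}\label{sec:disc}

The proof separates two roles of $U_{2,3}$. Unboundedly many tensor products
are needed only in Lemma~\ref{lem:meet}, where each of them adds one point. The
additive structure comes from a single tensor product, and rank $3$ needs no
special treatment. On the other hand, our argument says nothing about modular
extendability in the absence of tensor products, which is also characterized
in~\cite{BGILPS}.

It would be interesting to know how much of Proposition~\ref{prop:algebra}
survives without the last tensor factor: which connected matroids have a
transitive code of their own?

\end{document}
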